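\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bp}{\boldsymbol{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{prop}[theorem]{Proposition}
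\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sums over primes]{Rationality, transcendence and vanishing of some sums over primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Speyer proved that certain sums $\sum_P G_p(1/P^k)$, over the monic irreducible polynomials of $\FF_q[T]$, are rational when $q-1$ divides $k$. We show that they are transcendental for every other $k$. More generally, for any global function field and any Hecke character of positive weight, the corresponding sum lies in the field of values of the character if the character is even, and is transcendental if it is odd. We find all algebraic relations among the transcendental sums. For $\FF_q[T]$ we also determine exactly when the sum is zero, proving Thakur's vanishing conjectures.
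\end{abstract}

\maketitle

\section{Introduction}

We start with an example. Add up $1/(P^k-1)$ over the monic irreducible polynomials $P$ of $\FF_4[T]$, and call the resulting series in $T^{-1}$ $S(k)$. Then
\[ S(3)=0, \qquad S(9)=\frac{1}{(T^4+T)^3+1}, \qquad S(27)=0, \]
while $S(5)$ is transcendental over $\FF_4(T)$. The three identities were found experimentally by Thakur~\cite{Thakur}, and the first two follow from the calculations of Speyer~\cite{Speyer}. The third identity, and the transcendence of $S(5)$, are instances of the results of this paper.

For a power $q$ of a prime $p$, put
\[ G_p(U)=\frac{(1-U^p)-(1-U)^p}{p(1-U)^p}, \qquad S(k)=\sum_{P} G_p(1/P^k), \]
where $P$ runs over the monic irreducibles of $\FF_q[T]$. The division by $p$ is performed in $\ZZ[U]$, before reducing modulo $p$. In particular $G_2(1/P)=1/(P-1)$. Speyer's main theorem states that $S(k)\in\FF_q(T)$ for every positive multiple $k$ of $q-1$. Our first result is a strong converse.

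\begin{theorem}\label{polynomial}
If $k\ge1$ is not divisible by $q-1$, then $S(k)$ is transcendental over $\FF_q(T)$. The $S(k)$ with $k$ divisible by neither $p$ nor $q-1$ are algebraically independent over $\FF_q(T)$.
\end{theorem}

Both Speyer's theorem and its converse hold much more generally. Let $X$ be a smooth projective geometrically connected curve of genus $g$ over $\FF_q$, with function field $K$. Let $\infty$ be any closed point of $X$, of degree $d_\infty$, and let $A$ be the ring of functions regular away from $\infty$. Let $K_\infty$ be the completion at $\infty$, with $|a|=q^{\deg aA}$. Let $\CC_\infty$ be a completed algebraic closure of $K_\infty$, and $\Kb$ the algebraic closure of $K$ in $\CC_\infty$. Infinite sums are taken in $\CC_\infty$. We use Gothic letters for ideals and moduli, and, as in~\cite{Speyer}, bold letters for symmetric polynomials.

Let $\ff$ be a nonzero ideal of $A$. A \emph{Hecke character of weight $k$} is a homomorphism $\chi$ from the fractional ideals prime to $\ff$ to $\Kb^\times$ such that, for some open subgroup $H$ of finite index in $K_\infty^\times$,
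\[ \chi(aA)=a^{-k} \qquad\text{whenever } a\in K^\times\cap H \text{ and } a\equiv1 \bmod \ff . \]
We call $\chi$ \emph{even} if we can take $H=K_\infty^\times$ after replacing $\ff$ by a multiple, and \emph{odd} otherwise. Two characters are \emph{equivalent} if they agree at all but finitely many primes. The values of $\chi$ generate a finite extension $K(\chi)$ of $K$, and $|\chi(\fa)|=q^{-k\deg\fa}$. For $k\geq1$ we may therefore define
\[ L(\chi)=\sum_{\fa}\chi(\fa), \qquad S(\chi)=\sum_{\fp}G_p(\chi(\fp)), \]
where $\fa$ runs over the integral ideals, and $\fp$ over the primes, that are prime to $\ff$. Here is our main result.

\begin{theorem}\label{main}
Let $\chi$ be a Hecke character of positive weight. If $\chi$ is even, then $S(\chi)\in K(\chi)$. If $\chi$ is odd, then $S(\chi)$ is transcendental over $K$.
\end{theorem}

For instance, let $\chi(\fa)=\fa^{-k}$, using Goss's exponentiation of ideals~\cite[\S8.2]{Goss}. Then $\chi(aA)=(\operatorname{sgn}(a)/a)^{k}$, where the sign takes values in the residue field at $\infty$. We obtain:

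\begin{cor}
For every $A$ and every $k\ge1$, the sum $\sum_\fp G_p(\fp^{-k})$ is algebraic over $K$ if and only if $q^{d_\infty}-1$ divides $k$.
\end{cor}

Theorem~\ref{main} also covers the twists of these characters by Dirichlet characters. Since $S(\chi^p)=S(\chi)^p$, the transcendental sums are not all independent. The next theorem says that, for inequivalent characters, this is the only source of relations.

\begin{theorem}\label{independence}
Let $\chi_0$ be an even character of weight $1$. Let $\chi_1,\dots,\chi_r$ be odd characters of positive weights such that the $\chi_i^{p^j}$, for $1\le i\le r$ and $j\geq0$, are pairwise inequivalent. Then the $2r+1$ numbers
\[ L(\chi_0),\quad L(\chi_1),\dots,L(\chi_r),\quad S(\chi_1),\dots,S(\chi_r) \]
are algebraically independent over $K$.
\end{theorem}

Characters $\chi_0$ exist for every $\ff\neq A$: the map $aA\mapsto a^{-1}$ is well defined for $a\equiv1\bmod\ff$, and it extends because $\Kb^\times$ is divisible. So the case $r=1$ gives the odd half of Theorem~\ref{main}. Theorem~\ref{polynomial} follows by taking $A=\FF_q[T]$ and the characters with $\chi(aA)=a^{-k}$ for monic $a$.

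We return to $\FF_q[T]$, and ask which of the rational sums are zero. Speyer showed that $S((q-1)\ell)=0$ for $1\le\ell\le q/p$. The complete answer is as follows.

\begin{theorem}\label{vanishing}
For a positive multiple $k$ of $q-1$, the following are equivalent.
\begin{enumerate}
\item $S(k)=0$.
\item The $T^{-1}$-adic valuation of $\sum_{c\in\FF_q}(T+c)^{-k}$ is at least $pk$.
\item Either $q=p$ and $k=p^h(p-1)$ for some $h\geq 0$, or $q>p$ and
\[ p^hk=(q^n-q^{j_1})+\cdots+(q^n-q^{j_\ell}) \]
for some $h\geq0$, some $1\le\ell\le q/p$ and some $0\le j_1,\dots,j_\ell<n$.
\end{enumerate}
\end{theorem}

We also evaluate one infinite family of sums.

\begin{theorem}\label{explicit}
If $q=p$ and $n\geq 1$, then $S(p^n-1)=(T^{p^n}-T^p)/(T^{p^{n+1}}-T^{p^n})$.
\end{theorem}

\begin{remark}
Our results concern $G_p$. For odd $p$, they say nothing about $\sum_P 1/(P^k-1)$, and we do not classify the rational functions whose sum over the primes is rational.
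\end{remark}

\subsection{History of the problem}
Thakur~\cite{Thakur} conjectured the rationality in characteristic $2$, and asked whether the sum is always transcendental when $q-1\nmid k$. Theorem~\ref{polynomial} answers this in characteristic $2$. Speyer~\cite{Speyer} found the function $G_p$, and proved rationality using the Carlitz exponential. In an update to~\cite{Thakur}, Thakur observed that Speyer's proof applies to the four rings of positive genus and class number one, and noted that the general case needed both a formulation and a proof. Theorem~\ref{main} supplies these. Theorem~\ref{vanishing} contains parts (ii)--(iv) of his Conjecture~C and parts (i) and (ii) of his Conjecture~D. Theorem~\ref{explicit} is part (iii) of Conjecture~D, which Thakur proved for $p=2$.

The closest transcendence theorem we know is Mishiba's~\cite{Mishiba}, on the multizeta values $\zeta(k,k)$. For $p=2$ and $k<q/2$ one has $S(k)=\zeta(k,k)/\zeta(k)^2$, so his theorem gives the transcendence of $S(k)$ in that range. For the $L$-values alone, independence results like Theorem~\ref{independence} were proved by Chang and Yu~\cite{CY} for Carlitz zeta values, by Lutes and Papanikolas~\cite{LP} in weight one and class number one, and by Green and Ngo Dac~\cite{GN} for elliptic curves.

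Our proofs study the truncated sums as functions of the degree. Proposition~\ref{structure} is a version, for arbitrary symmetric polynomials, of the interpolation of power sums by Anderson and Thakur~\cite{AT}. It uses shtuka functions and residues in the manner of~\cite{Shtukas, Anderson}. The idea of treating zeta values by Mahler's method is due to Denis~\cite{Denis}, and the transcendence criterion we apply is due to Fernandes~\cite{Fernandes}.

\section{Symmetric polynomials, and Frobenius sequences}

Replacing $\ff$ by a multiple changes $S(\chi)$ by an element of $K(\chi)$, and multiplies $L(\chi)$ by a nonzero algebraic number. So, in Sections 2--5, we assume that all characters under discussion have the same $\ff\neq A$, and that $H=K_\infty^\times$ works for the even ones. All ideals are taken prime to $\ff$. A character of weight $0$ has finite order, because the ideals $aA$ in the definition form a subgroup of finite index.

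Write $\chi[d]$ for the family of values of $\chi$ on the integral ideals of degree $d$, and $\chi[{\le}d]$ for the family of values in degree at most $d$. Let $L_d(\chi)$ be the sum of $\chi[{\le}d]$. In positive weight, $|L_d(\chi)|=|L(\chi)|=1$. We fix an even character $\chi_0$ of weight $1$, and put
\[ \lambda_d=L_d(\chi_0). \]

\subsection{Speyer's formula}
Let $\be_m$ and $\bp_m$ be the elementary and power sum symmetric polynomials, and let $\bg_p=(\be_1^p-\bp_p)/p$. These have integer coefficients, and can be evaluated on any family in $\CC_\infty$ that is finite or tends to $0$.

Let $\WW$ be the plane with the commutative group law
\[ (y,y')\oplus(x,x')=\bigl(y+x,\ y'+x'+\bg_p(y,x)\bigr). \]
Up to a sign, this is the group of Witt vectors of length two. The sum of $p$ copies of $(y,y')$ is $(0,-y^p)$, so $\WW$ is killed by $p^2$. For a family $\cX$ we put
\[ w(\cX)=\bigl(\be_1(\cX),\bg_p(\cX)\bigr)=\bigoplus_{x\in\cX}(x,0). \]

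The following formula is Speyer's; we include a short proof for general $\chi$.

\begin{prop}\label{formula}
In positive weight, $S(\chi)=\bg_p(\chi(\fa))_\fa\,/\,L(\chi)^p$.
\end{prop}

\begin{proof}
Let $\cX\cY$ be the family of all products of a member of $\cX$ and a member of $\cY$. Since $\be_1$ and $\bp_p=\be_1^p-p\bg_p$ are multiplicative,
\[ \bg_p(\cX\cY)=\bg_p(\cX)\be_1(\cY)^p+\be_1(\cX)^p\bg_p(\cY)-p\,\bg_p(\cX)\bg_p(\cY). \]
So, in characteristic $p$, the ratio $\bg_p/\be_1^p$ takes products of families to sums. On the family $(1,U,U^2,\dots)$ its value is $G_p(U)$. Now use unique factorization of ideals, and pass to the limit.
\end{proof}

\subsection{Frobenius sequences}\label{sequences}
We consider sequences $(x_d)$ defined for large $d$, and identify two of them if they eventually agree. Sending $c\otimes y$ to $(cy^{q^d})$ defines a ring homomorphism from $\Kb\otimes_{\FF_q}\Kb$ to sequences. It is injective, by the nonvanishing of Moore determinants. Its image $\cF_0$ is stable under shifts. Taking $y$ in finite fields, we see that $\cF_0$ contains all periodic sequences in $\Kb$.

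Let $x\in\cF_0$. Choose a finite extension $E$ of $K$ with $x\in\Kb\otimes E$. After adjoining constants, we may assume that the constant field $\FF_Q$ of $E$, with $Q=q^N$, is the residue field of $|\cdot|$ on $E$. Let $\varpi\in E$ be a uniformizer. Each $y\in E$ equals $\tilde y(\varpi)$ for a series $\tilde y\in\FF_Q((z))$. Raising the coefficients of these series to the power $q^d$, we find that
\begin{equation}\label{expansion}
x_d=\xi_d(\varpi^{q^d}),
\end{equation}
where $\xi_d\in\Kb((z))$ converges near $0$ and depends only on $d\bmod N$. Hence, on each class modulo $N$, the sequence $x$ is eventually zero or eventually nonzero. In particular, the non-zero-divisors of $\cF_0$ are its eventually nonzero elements.

Let $\cF$ be the total ring of fractions of $\cF_0$. It is again a ring of sequences, and its elements have expansions~\eqref{expansion}. Its units are its eventually nonzero elements. A sequence belongs to $\cF$ if it agrees with some element of $\cF$ on each class modulo some integer. We write $x_d\in\kappa_d\cF$ to mean that $(x_d/\kappa_d)\in\cF$.

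The group $\Gamma=\Aut(\Kb/K)$ acts on $\cF$ through the \emph{second} tensor factor, with open stabilizers. Let $\Gamma_\infty$ be the decomposition group at $\infty$, that is, the subgroup preserving $|\cdot|$.

We write $\Xi\in X(K)$ for the generic point of $X$. A superscript $(i)$ on a divisor or function on $X_{\Kb}$ denotes its twist by the $q^i$-power map of $\Kb$. Thus the points $\Xi^{(i)}$ are distinct, and $a(\Xi^{(i)})=a^{q^i}$ for $a\in K$.

\begin{lem}\label{limits}
Suppose that $x\in\cF$ converges to $l\in\CC_\infty$.
\begin{enumerate}
\item We have $l\in\Kb$, and $\gamma x$ converges to $l$ for every $\gamma\in\Gamma_\infty$.
\item If $x$ is fixed by $\Gamma$ and its terms lie in a field $K'$, where $K\subseteq K'\subseteq\Kb$, then $l\in K'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Convergence to $l$ means that every $\xi_d$ in~\eqref{expansion} is a power series with constant term $l$. If $\gamma\in\Gamma_\infty$ acts on $\FF_Q$ as the $q^s$-power map, then continuity gives $(\gamma x)_d=\xi_{d+s}((\gamma\varpi)^{q^d})$. This also tends to $l$.

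(2) Write $x=a/b$ with $a,b\in\cF_0$. After multiplying by the other conjugates of $b$, we may assume that $a$ and $b$ are $\Gamma$-fixed, and so lie in $\Kb\otimes K^{1/q^j}$ for some $j$. Shifting $x$, we may take $j=0$. Choose a $K'$-linear map $\theta:\Kb\to K'$ which, applied to the first tensor factor, does not kill $b$. The relation $x_db_d=a_d$ gives $x_d(\theta b)_d=(\theta a)_d$. So $x_d=U(\Xi^{(d)})$ for the rational function $U=\theta a/\theta b$ on $X_{K'}$. Each geometric point above $\infty$ is the limit of a subsequence of the $\Xi^{(d)}$, so $U$ takes the value $l$ at all of these points. They are separable over $K'$ and are permuted by its Galois group. Hence $l\in K'$.
\end{proof}

\subsection{Two congruences}
Let $v$ be a valuation of $\Kb$ above a prime $\fp$ of degree $e$, and let $\equiv$ denote congruence of $v$-integral elements modulo the maximal ideal. Let $\gamma_v\in\Gamma$ be a Frobenius element, so that $\gamma_vy\equiv y^{q^e}$ for $v$-integral $y$. ``For almost all $v$'' will mean for all $v$ except those above finitely many primes, which may depend on $d$.

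\begin{lem}\label{congruences}
Let $x\in\cF$, let $\chi$ have weight $k\geq1$, and let $\bh$ be a homogeneous symmetric polynomial of degree $m$ over $\ZZ$. For each large $d$, and for almost all $v$, we have $v(\chi(\fp))<0$ and
\[ x_{d+e}\equiv(\gamma_vx)_d, \qquad \chi(\fp)^{-m}\,\bh(\chi[{\le}d+e])\equiv\bh(\chi[{\le}d]). \]
\end{lem}

\begin{proof}
The first congruence is clear for $x\in\cF_0$. If $b\in\cF_0$ is a non-zero-divisor and $d$ is large, then the finitely many numbers $(\gamma b)_d$, for $\gamma\in\Gamma$, are nonzero. They are therefore units at almost all $v$, and the congruence extends to fractions.

Every ideal has a power $aA$ with $\chi(aA)=a^{-k}$. So $v(\chi(\fp))<0$, and $\chi(\fa)$ is a unit for $\fa$ prime to $\fp$. Suppose that $e>d$. The multiples of $\fp$ of degree at most $d+e$ are the $\fp\fb$ with $\deg\fb\le d$, and these $\fb$ are prime to $\fp$. Thus the family $\chi(\fp)^{-1}\chi[{\le}d+e]$ consists of $\chi[{\le}d]$ together with elements congruent to $0$.
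\end{proof}

We will combine this lemma with Chebotarev's theorem: each element of a finite continuous quotient of $\Gamma$ is the image of $\gamma_v$ for valuations $v$ above infinitely many primes. An element of $\Kb$ that is congruent to $0$ at all of these valuations is zero.

\section{The shape of the truncated sums}

The aim of this section is to prove:

\begin{prop}\label{structure}
We have $\lambda_{d+1}/\lambda_d\in\cF^\times$. If $\chi$ has weight $k\geq1$ and $\bh$ is a homogeneous symmetric polynomial of degree $m$ over $\ZZ$, then $\bh(\chi[d])\in\lambda_d^{km}\cF$. If $\chi$ is even, then also $\bh(\chi[{\le}d])\in\lambda_d^{km}\cF$.
\end{prop}

Say that a sequence of finite families $\cY_d$ has \emph{scale} $\kappa_d$ if $\be_m(\cY_d)\in\kappa_d^m\cF$ for each $m$. The same then holds for every homogeneous symmetric polynomial of degree $m$. A finite disjoint union of sequences of scale $\kappa_d$ has scale $\kappa_d$, and taking $k$-th powers of the members of $\cY_d$ gives scale $\kappa_d^k$.

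Fix an effective divisor $\fm>0$ on $X$, and a divisor $B$ of degree $1$ prime to $\fm$. Such a $B$ exists by F.~K.~Schmidt's theorem and weak approximation. For $0<\fn\le\fm$ and a divisor $D$ prime to $\fm$, put
\[ \cX_d(\fn,D)=\{a\in K^\times : a\equiv1\bmod\fn,\ \Div a+D+dB\geq0\}. \]

\begin{lem}\label{residues}
There is a sequence $\mu_d\in\Kb^\times$ with $\mu_{d+1}/\mu_d\in\cF^\times$ such that, for all $\fn$ and $D$, the family $(1/a)_{a\in\cX_d(\fn,D)}$ has scale $\mu_d$.
\end{lem}

\begin{proof}
By Lang's theorem, Frobenius minus the identity is surjective on the generalized Jacobian of modulus $\fm$; see~\cite[Chapters V and VI]{Serre}. So on $X_{\Kb}$ there are a divisor $V$ prime to $\fm$ and a function $f\equiv1\bmod\fm$ with
\[ \Div f=\Xi-B+V^{(1)}-V. \]
Put $f_d=ff^{(1)}\cdots f^{(d-1)}$. Then $f_d\equiv1\bmod\fm$, and
\[ \Div f_d=\Xi+\cdots+\Xi^{(d-1)}-dB+V^{(d)}-V. \]
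Choose $j_0\ge0$ such that $f^{(j)}$ is a unit at $\Xi$ for all $j\geq j_0$, and define
\[ \mu_d=\prod_{j=j_0}^{d-1}f^{(j)}(\Xi)^{-1}. \]
Writing $f$ as a quotient of elements of $K\otimes\Kb$ shows that $\mu_d/\mu_{d+1}=f^{(d)}(\Xi)$ is a unit of $\cF$.

Now fix $\fn$ and $D$, and put $\delta=\deg D-\deg\fn+1-g$. For large $d$, Riemann--Roch shows that $\cX_d=\cX_d(\fn,D)$ has $q^{d+\delta}$ elements. There is a divisor $W$, independent of $d$, with
\[ W^{(d)}=V^{(d)}+\sum_{i=0}^{d-1}\Xi^{(i)}-\sum_{i=0}^{d+\delta}\Xi^{(i)}. \]
The divisor $D-\fn-V+W^{(d)}$ has degree $g-2$. So, by Riemann--Roch again, there is a nonzero differential $\eta_d$ with
\[ \Div\eta_d\geq D-\fn-V+W^{(d)}. \]

We need to choose $\eta_d$ uniformly in $d$. Take $E$ and $N$ as in Section~\ref{sequences}, with all points of $W$ rational over $E$, and fix a class of $d$ modulo $N$. The restrictions to this class of the sequences in $\Kb\otimes E$ form a domain $R$, whose nonzero elements are eventually nonzero. The embedding $y\mapsto(y^{q^d})$ of $E$ in $R$ turns $W$ into a divisor whose specialization at $d$ is $W^{(d)}$. Apply Riemann--Roch over the fraction field of $R$. The resulting differential, its nonvanishing and the bound on its divisor all spread out over $R[1/b]$ for some $b\ne0$. They therefore specialize at every large $d$ in the class, and we let $\eta_d$ be the specialization. Taking the residue at a fixed point also commutes with specialization, once a leading coefficient has been inverted. Doing this for each class, we obtain
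\begin{equation}\label{uniform}
\Res_x(\phi\,\eta_d)\in\cF \quad\text{for each fixed point $x$ and function $\phi$ on $X_{\Kb}$.}
\end{equation}

Put $\omega_d=\eta_d/f_d$, so that
\[ \Div\omega_d\geq D+dB-\fn-\sum_{i=0}^{d+\delta}\Xi^{(i)}. \]
Let $r_{d,i}$ be the residue of $\omega_d$ at $\Xi^{(i)}$, and let $s_d$ be the sum of the residues of $\eta_d$ at the points of $\fn$. For $a\in\cX_d$, the differential $a\omega_d$ has poles only along $\fn$ and at the $\Xi^{(i)}$. Along $\fn$ it has the same residues as $\eta_d$, because $a/f_d\equiv1\bmod\fn$. The residue theorem thus gives
\[ s_d+\sum_{i=0}^{d+\delta}r_{d,i}\,a^{q^i}=0 \qquad\text{for all } a\in\cX_d . \]
Some $r_{d,i}$ is nonzero, since $\deg(D+dB-\fn)>2g-2$ for large $d$. Counting roots, we conclude that $s_d\neq0$ and that
\[ \prod_{a\in\cX_d}\Bigl(1-\frac{U}{a}\Bigr)=1+\sum_{i=0}^{d+\delta}\frac{r_{d,i}}{s_d}\,U^{q^i}. \]

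By~\eqref{uniform}, $s_d\in\cF^\times$. For fixed $i$, the identity $f^{(j)}(\Xi^{(i)})=f^{(j-i)}(\Xi)^{q^i}$ gives
\[ r_{d,i}=\mu_{d-i}^{q^i}\,\Res_{\Xi^{(i)}}\bigl(\eta_d/f_{j_0+i}\bigr)\in\mu_d^{q^i}\cF. \]
Comparing coefficients of $U^m$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
Extend $\chi$ and $\chi_0$ to divisors by giving them the value $1$ at $\infty$. Take $\fm=\ff+n\infty$, with $n\geq1$ so large that $\chi(\Div a)=a^{-k}$ whenever $a\equiv1\bmod\fm$.

The integral ideals of degree $d$ are the effective divisors of degree $d$ prime to $\fm$. Let $D$ run over representatives of the finitely many ray classes of degree $0$ modulo $\fm$. Each of our divisors is uniquely of the form $\Div a+D+dB$ with $a\in\cX_d(\fm,D)$, and the value of $\chi$ on it is $a^{-k}\chi(D)\chi(B)^d$. By Lemma~\ref{residues}, $\chi[d]$ has scale $\mu_d^k\chi(B)^d$.

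Suppose that $\chi$ is even. By adding a multiple of $\infty$, we identify the integral ideals of degree at most $d$ with the effective divisors prime to $\ff$ whose degree lies in $(d-d_\infty,d]$. These are uniquely of the form $\Div a+D+dB$ with $a\in\cX_d(\ff,D)$, where $D$ now runs over representatives, prime to $\fm$, of the ray classes modulo $\ff$ with degree in $(-d_\infty,0]$. Evenness says that the value of $\chi$ is again $a^{-k}\chi(D)\chi(B)^d$. So $\chi[{\le}d]$ has scale $\mu_d^k\chi(B)^d$ as well.

The same argument for $\chi_0$ gives $\lambda_d\in\mu_d\chi_0(B)^d\cF^\times$, since $\lambda_d\neq0$. This proves the first claim. Finally, $\chi\chi_0^{-k}$ has finite order, so the sequence $\chi(B)^d\chi_0(B)^{-kd}$ is periodic. We may therefore replace the scale $\mu_d^k\chi(B)^d$ by $\lambda_d^k$.
\end{proof}

\section{Proof of rationality}

We can now prove the even half of Theorem~\ref{main}. Let $\chi$ be even, and put
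\[ x_d=\frac{\bg_p(\chi[{\le}d])}{L_d(\chi)^p}\in K(\chi). \]
This sequence converges to $S(\chi)$ by Proposition~\ref{formula}, and lies in $\cF$ by Proposition~\ref{structure}.

Fix a large $d$. The numerator and denominator are homogeneous of the same degree, so the second congruence of Lemma~\ref{congruences} gives $x_{d+e}\equiv x_d$ for almost all $v$. The first congruence then gives $(\gamma_vx)_d\equiv x_d$. By Chebotarev's theorem, $(\gamma x)_d=x_d$ for every $\gamma\in\Gamma$. Thus $x$ is fixed by $\Gamma$, and Lemma~\ref{limits}(2) shows that $S(\chi)\in K(\chi)$. \qed

\section{Proofs of transcendence}

We will express the tails of our sums as values of Mahler functions. The first lemma rules out the two ways in which these functions could be dependent.

\begin{lem}\label{odd}
\begin{enumerate}
\item No positive power of the sequence $\lambda$ lies in $\cF$.
\item Let $\psi_1,\dots,\psi_n$ be pairwise inequivalent characters of the same weight $k\geq1$. Suppose that
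\[ \sum_i c_iL_d(\psi_i)=c+\lambda_d^kx_d \]
with $c_i\in\Kb^\times$, $c\in\Kb$ and $x\in\cF$. Then every $\psi_i$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a large $d$. By Lemma~\ref{congruences}, for almost all $v$ we have $v(\lambda_{d+e})=v(\chi_0(\fp))<0$, whereas $x_{d+e}$ is $v$-integral for any given $x\in\cF$.

(2) The characters $\nu_i=\psi_i\chi_0^{-k}$ have finite order. Class field theory lets us regard them as distinct characters of $\Gamma$, with $\nu_i(\gamma_v)=\nu_i(\fp)$ for almost all $v$. Take the hypothesis at the index $d+e$, divide by $\chi_0(\fp)^k$, and reduce at $v$. The term $c$ disappears, and Lemma~\ref{congruences} gives
\[ \sum_ic_i\,\nu_i(\gamma_v)L_d(\psi_i)\equiv\lambda_d^k\,(\gamma_vx)_d. \]
By Chebotarev's theorem, the two sides are equal when $\gamma_v$ is replaced by any $\gamma\in\Gamma$. Therefore $\gamma x$ converges to $L(\chi_0)^{-k}\sum_ic_i\nu_i(\gamma)L(\psi_i)$.

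Let $\gamma'\in\Gamma_\infty$. By Lemma~\ref{limits}(1), $\gamma'\gamma x$ and $\gamma x$ have the same limit. So
\[ \sum_ic_iL(\psi_i)\bigl(\nu_i(\gamma')-1\bigr)\,\nu_i(\gamma)=0 \qquad\text{for all }\gamma\in\Gamma. \]
Distinct characters are linearly independent and $L(\psi_i)\neq0$, so $\nu_i(\gamma')=1$. Thus $\infty$ splits completely in the extension cut out by $\nu_i$. By Artin reciprocity, $\nu_i$ is even, and hence so is $\psi_i$.
\end{proof}

For an integer $Q\geq2$, let $\sigma$ be the endomorphism $\xi(z)\mapsto\xi(z^Q)$ of $\Kb((z))$. Its fixed field is $\Kb$. For a polynomial or rational function $P$, we write $P^\sigma$ for the result of applying $\sigma$ to the coefficients.

The next lemma is a Witt vector version of the Ostrowski--Kolchin argument. It shows that any dependence is already visible in the first coordinates.

\begin{lem}\label{witt}
Let $F'$ be a subfield of $\Kb((z))$ containing $\Kb$, with $\sigma F'\subseteq F'$. Let $\xi=(Y_i,Z_i)_{i=1}^r$ be a point of $\WW^r$ over $\Kb((z))$ such that $\sigma\xi=\xi\oplus a$ for some $a\in\WW^r(F')$. If the $2r$ coordinates of $\xi$ are algebraically dependent over $F'$, then $\sum_{i,j}c_{ij}Y_i^{p^j}\in F'$ for some $c_{ij}\in\Kb$, not all zero.
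\end{lem}

\begin{proof}
Let $t=(y_i,y_i')_i$ be the coordinates on $\WW^r$. Order monomials lexicographically, with the $y_i'$ larger than the $y_i$. A translation $t\mapsto t\oplus c$ does not change the leading term of a polynomial. Among the nonzero polynomials over $F'$ vanishing at $\xi$, choose $P$ with the smallest leading monomial, and with leading coefficient $1$.

The polynomial $P^\sigma(t\oplus a)$ vanishes at $\xi$ and has the same leading term as $P$, so it equals $P$. It follows that $\varphi(t)=P(t\oplus\xi)$ satisfies $\varphi^\sigma=\varphi$, and so has coefficients in $\Kb$. For $c\in\WW^r(\Kb)$, the polynomial $P(t\oplus c)-P(t)-\varphi(c)$ vanishes at $\xi$ and involves only smaller monomials, so it is zero. Replacing $t$ by $t\oplus\xi$ gives $\varphi(t\oplus c)=\varphi(t)+\varphi(c)$.

So $\varphi$ is a nonzero homomorphism from $\WW^r$ to the additive group, and $\varphi(\xi)=-\varphi(\ominus\xi)=-P(0)\in F'$. Every point $(0,y')$ of $\WW(\Kb)$ is a multiple of $p$, and $\varphi$ kills multiples of $p$. Hence $\varphi$ is an additive polynomial in the $y_i$ alone.
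\end{proof}

We quote the characteristic $p$ analogue of Nishioka's theorem. It is stated in~\cite{Fernandes} for finite extensions of $\FF_q(T)$; our $K$ is one, for any nonconstant $T\in A$.

\begin{theorem}[Fernandes {\cite{Fernandes}}]\label{fernandes}
Let $K'\subset\Kb$ be a finite extension of $K$. Let $\phi=(\phi_1,\dots,\phi_m)$ be a column of series in $K'[[z]]$, convergent near $0$, such that $\phi(z^Q)=M(z)\phi(z)$ with $M\in\mathrm{GL}_m(K'(z))$. Let $\alpha\in\Kb$ satisfy $0<|\alpha|<1$, and suppose that no $\alpha^{Q^n}$, for $n\geq0$, is a pole of $M$ or of $M^{-1}$. Then the transcendence degree of the numbers $\phi_j(\alpha)$ over $K'$ equals that of the series $\phi_j$ over $K'(z)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{independence}]
Let $k_i$ be the weight of $\chi_i$, and put $\Lambda=L(\chi_0)$.

\emph{The functions.} By Proposition~\ref{structure}, the sequences
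\[ \lambda_{d+1}/\lambda_d, \qquad \be_1(\chi_i[d])/\lambda_d^{k_i}, \qquad \bg_p(\chi_i[d])/\lambda_d^{pk_i} \]
lie in $\cF$. Choose $E$, $Q=q^N$ and $\varpi$ as in Section~\ref{sequences}, so that these sequences, and hence their forward shifts, are quotients of elements of $\Kb\otimes E$. Put $z_n=\varpi^{Q^n}$. Let $F\subset\Kb((z))$ be the field generated by $\Kb$ and the series $\tilde y$, for $y\in E$. It is a finite extension of $\Kb(z)$, and it is stable under $\sigma$ because $\sigma\tilde y=\tilde y^{Q}$. For each $\rho\in F$ there is $x\in\cF$ with $\rho(z_n)=x_{Nn}$ for large $n$.

Combining $N$ consecutive degrees, we find $u,a_i,b_i\in F$ such that, for large $n$,
\begin{gather*}
\lambda_{N(n+1)}=u(z_n)\lambda_{Nn},\\
w\bigl(\chi_i(\fa) : Nn<\deg\fa\le N(n+1)\bigr)=\bigl(a_i(z_n)\lambda_{Nn}^{k_i},\ b_i(z_n)\lambda_{Nn}^{pk_i}\bigr).
\end{gather*}
Letting $n\to\infty$ shows that $u$, $a_i$ and $b_i$ are power series, with $u(0)=1$ and $a_i(0)=b_i(0)=0$. So we may define
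\[ \Omega=\prod_{j\geq0}\sigma^j(u)^{-1}, \qquad (Y_i,Z_i)=\bigoplus_{j\geq0}\sigma^j\bigl(a_i\Omega^{k_i},\,b_i\Omega^{pk_i}\bigr). \]
These power series converge near $0$, and have coefficients in a finite extension of $K$. They satisfy
\begin{equation}\label{mahler}
\sigma\Omega=u\Omega, \qquad (Y_i,Z_i)=\bigl(a_i\Omega^{k_i},\,b_i\Omega^{pk_i}\bigr)\oplus\sigma(Y_i,Z_i).
\end{equation}
For large $n$ we have $\Omega(z_n)=\lambda_{Nn}/\Lambda$ and
\[ w\bigl(\chi_i(\fa):\deg\fa>Nn\bigr)=\bigl(\Lambda^{k_i}Y_i(z_n),\ \Lambda^{pk_i}Z_i(z_n)\bigr). \]
The omitted ideals contribute a point of $\WW(\Kb)$. By Proposition~\ref{formula}, the values of $\Omega$, $Y_i$ and $Z_i$ at $z_n$ therefore lie in the field
\[ K''=\Kb\bigl(\Lambda,L(\chi_1),\dots,L(\chi_r),S(\chi_1),\dots,S(\chi_r)\bigr). \]

\emph{The series $\Omega$ is transcendental over $F$.} Suppose that it has a minimal polynomial $P(t)$, of degree $m$ and with constant term $c\neq0$. Then $P^\sigma(ut)$ also vanishes at $\Omega$, so it equals $u^mP(t)$. Thus $\sigma c=u^mc$, the quotient $\Omega^m/c$ is constant, and $\Omega^m\in F$. Evaluating at $z_n$, we see that $\Lambda\in\Kb$, and that $\lambda^m$ agrees with an element of $\cF$ on the multiples of $N$. Since $\lambda_{d+1}/\lambda_d\in\cF$, it follows that $\lambda^m\in\cF$. This contradicts Lemma~\ref{odd}(1).

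\emph{The $Y_i$ and $Z_i$ are algebraically independent over $F(\Omega)$.} If they are not, Lemma~\ref{witt} gives $\sum c_{ij}Y_i^{p^j}=R(\Omega)$ for a rational function $R$ over $F$, with the $c_{ij}$ not all zero. By~\eqref{mahler} and the transcendence of $\Omega$,
\[ R(t)-R^\sigma(ut)=\sum_{i,j}c_{ij}\,a_i^{p^j}\,t^{k_ip^j}. \]
Choose $k$ such that the set $I$ of pairs $(i,j)$ with $c_{ij}\neq0$ and $k_ip^j=k$ is nonempty. Let $\rho\in F$ be the coefficient of $t^k$ in the Laurent expansion of $R$ at $t=0$. Then
\[ \rho-u^k\,\sigma\rho=\sum_{(i,j)\in I}c_{ij}\,a_i^{p^j}. \]
Evaluate this at $z_n$ and multiply by $\lambda_{Nn}^k$. The result says that
\[ \sum_{(i,j)\in I}c_{ij}\,L_{Nn}\bigl(\chi_i^{p^j}\bigr)+\rho(z_n)\lambda_{Nn}^k \]
is independent of $n$, for large $n$. Call its value $c\in\Kb$. By Proposition~\ref{structure}, we can pass from the multiples of $N$ to the other residue classes, and obtain
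\[ \sum_{(i,j)\in I}c_{ij}L_d\bigl(\chi_i^{p^j}\bigr)-c\in\lambda_d^k\cF. \]
The characters $\chi_i^{p^j}$ are inequivalent, and they are odd because the $p$-th power map on $\Kb$ is injective. This contradicts Lemma~\ref{odd}(2).

\emph{Conclusion.} Consider the $F$-span of the series
\[ \Omega,\quad \Omega^{k_i},\quad Y_i,\quad Z_i,\quad Y_i^{l}\,\Omega^{k_i(p-l)} \qquad (1\le i\le r,\ 0\le l\le p). \]
It is finite dimensional over $\Kb(z)$, and is stable under $\sigma$ by~\eqref{mahler}. Choose a $\Kb(z)$-basis $\phi_1,\dots,\phi_m$ consisting of power series, each of which is one of the listed series times some $\tilde y$. Then $\sigma\phi=M\phi$ for a matrix $M$ over $\Kb(z)$. This matrix is invertible. Indeed, given a linear relation among the $\sigma\phi_j$, we could clear denominators and sort the powers of $z$ modulo $Q$ to obtain a relation among the $\phi_j$.

All of these data are defined over a finite extension of $K$, and for large $n$ the point $\alpha=z_n$ satisfies the hypothesis of Theorem~\ref{fernandes}. We have shown that the $\phi_j$ have transcendence degree $2r+1$, so the same is true of the numbers $\phi_j(z_n)$. These numbers lie in $K''$, which is generated over $\Kb$ by the $2r+1$ numbers in the theorem. Hence those numbers are algebraically independent.
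\end{proof}

This also completes the proofs of Theorems~\ref{polynomial} and~\ref{main}.

\section{Vanishing}

In the rest of the paper, $A=\FF_q[T]$ and $\ff=A$, and $\zeta(k)$ is the sum of $a^{-k}$ over monic $a$. By Proposition~\ref{formula}, $S(k)=0$ if and only if $\bg_p(a^{-k})_{a\text{ monic}}=0$. The proof of Theorem~\ref{vanishing} needs two lemmas. The first is a form of a fact about digits used by Sheats~\cite{Sheats}.

\begin{lem}\label{digits}
Let $r\geq1$, and suppose that $p$ divides $\binom rm$ for every positive multiple $m$ of $q-1$. Then, for some $h\geq0$, the base $q$ digits of $p^hr$ add up to less than $q-1$.
\end{lem}

\begin{proof}
Write $q=p^e$. For $i\in\ZZ/e$, let $n_i$ be the sum of the base $p$ digits of $r$ in the positions congruent to $i$. For $h\equiv-i\bmod e$, the base $q$ digit sum of $p^hr$ is
\[ (q-1)\tau_i, \qquad\text{where}\quad \tau_i=\frac1{q-1}\sum_{j=0}^{e-1}n_{i+j}\,p^j. \]
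Note that $p\tau_{i+1}-\tau_i=n_i$.

Suppose that every $\tau_i$ is at least $1$. Then there are positive integers $t_i$ with $pt_{i+1}-t_i\le n_i$ for all $i$, for example $t_i=\lfloor\tau_i\rfloor$. Choose such integers with the smallest possible sum. Each $m_i=pt_{i+1}-t_i$ is then nonnegative, since otherwise we could lower $t_i$ by one. By decreasing the base $p$ digits of $r$, we can form an integer $m$ whose digits in the positions congruent to $i$ add up to $m_i$. As $\sum_{i=0}^{e-1}m_ip^i=(q-1)t_0$, this $m$ is a positive multiple of $q-1$. By Lucas's theorem, $p\nmid\binom rm$, a contradiction.
\end{proof}

\begin{lem}\label{projective}
Let $q>p$ and $1\le\ell\le q/p$. Let $V\neq0$ be a finite dimensional vector space over $\FF_q$, and let $\beta_0,\dots,\beta_\ell:V\to\Kb$ be $\FF_q$-linear maps, with $\beta_0$ injective. Define a function on the projective space $\PP(V)$ by $\rho=\beta_1\cdots\beta_\ell/\beta_0^{\ell}$. Then $\bg_p(\rho(v))_{v\in\PP(V)}=0$.
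\end{lem}

\begin{proof}
Write $[y]$ for $(y,0)\in\WW$. Since $p^2$ divides $q$, the group $\WW$ is killed by $q$. We use induction on $\dim V$, the case $\dim V=1$ being trivial.

Fix $v_0\neq0$ in $V$, and put $\theta=\theta(v)=\beta_0(v)/\beta_0(v_0)$. Let $v\notin\FF_qv_0$, so that $\theta\notin\FF_q$. For $c\in\FF_q$ we have $\rho(v+cv_0)=P(x_c)$, where
\[ x_c=\frac1{\theta+c}, \qquad P(x)=\prod_{s=1}^{\ell}\frac{\beta_s(v_0)+\bigl(\beta_s(v)-\theta\beta_s(v_0)\bigr)x}{\beta_0(v_0)}. \]
With $x_*=1/(\theta-\theta^q)$, we have $\prod_c(1+x_cU)=1+x_*U-x_*U^q$. So the $q$-tuples $(x_c)_c$ and $(x_*,0,\dots,0)$ give the same values to $\be_1,\dots,\be_{q-1}$.

For indeterminates $t_1,\dots,t_q$, the two coordinates of $\bigoplus_i[P(t_i)]$ are symmetric polynomials, of degrees at most $\ell$ and $p\ell$. We claim that they are polynomials in $\be_1,\dots,\be_{q-1}$ alone. This is clear except for the part of degree $q$ in the second coordinate, when $p\ell=q$. That part is a scalar multiple of $(\bp_\ell^p-\bp_q)/p$. By Newton's identities, the coefficient of $\be_q$ in the latter is $\pm q/p$, which is zero in $\Kb$. This proves the claim, and it follows that
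\[ \bigoplus_{c\in\FF_q}[\rho(v+cv_0)]=[P(x_*)]\oplus(q-1)[P(0)]=[P(x_*)]\ominus[\rho(v_0)]. \]

Put $\beta_s'(v)=\beta_s(v)-\theta(v)^q\beta_s(v_0)$ for $0\le s\le\ell$. These maps are $\FF_q$-linear on $V'=V/\FF_qv_0$, and $\beta_0'$ is injective on $V'$. Substituting $x_*$ into $P$ gives $P(x_*)=\rho'(v)$, where $\rho'=\beta_1'\cdots\beta_\ell'/(\beta_0')^\ell$. Now sum over the lines through $v_0$ in $\PP(V)$. Their number is $\#\PP(V')\equiv1\bmod q$, so the terms $\ominus[\rho(v_0)]$ cancel the contribution of $v_0$ itself. Thus
\[ \bigoplus_{v\in\PP(V)}[\rho(v)]=\bigoplus_{v\in\PP(V')}[\rho'(v)], \]
and the second coordinate of the right side is zero by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Let $R_k(T)=\sum_{c\in\FF_q}(T+c)^{-k}$, and let $s(k)$ be its valuation. Conditions (1) and (2) are unaffected when $k$ is multiplied by $p$.

(1)$\Rightarrow$(2). We have $\zeta(k)-1=\sum_bR_k(b)$, where $b$ runs over the monic polynomials with $b(0)=0$. The term $R_k(b)$ has valuation $s(k)\deg b$, so $\zeta(k)-1$ has valuation $s(k)$. Now
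\[ \bg_p(a^{-k})_{a}=\bg_p\bigl(1,\zeta(k)-1\bigr)+\bg_p(a^{-k})_{a\neq1}. \]
The first term on the right has valuation $s(k)$, and the second has valuation at least $pk$. They can cancel only if $s(k)\geq pk$.

(2)$\Rightarrow$(3). Expanding in $T^{-1}$ gives $R_k=-\sum_m\binom{-k}{m}T^{-k-m}$, where $m$ runs over the positive multiples of $q-1$. So $p$ divides $\binom{-k}m$ for all such $m<(p-1)k$. Let $p^N$ be the least power of $p$ with $p^N\geq k$, and put $r=p^N-k$. If $r=0$, then $q-1$ divides $p^N$, so $q=2$ and (3) holds.

Suppose that $r>0$. We have $r<(p-1)k$, and $\binom{-k}m\equiv\binom rm\bmod p$ for $m\le r$. So Lemma~\ref{digits} applies, and for some $h$ we can write
\[ p^hr=q^{j_1}+\cdots+q^{j_t} \qquad\text{with } 1\le t<q-1. \]
Write $p^{N+h}=t'q^n$, where $t'$ is a power of $p$ and $t'\le q/p$. Since $q-1$ divides $k$, we have $t\equiv t'\bmod q-1$, and therefore $t=t'$. Hence $p^hk=\sum_{s=1}^t(q^n-q^{j_s})$. Each $j_s$ is at most $n$, because $p^hr<q^{n+1}$. Deleting the zero terms gives (3) when $q>p$.

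When $q=p$, there is only one term, and after removing a power of $p$ we may assume that $k=p^n-1$. Then
\[ R_k=\sum_{c\in\FF_p}\frac{T+c}{T^{p^n}+c}=\frac{T^{p^n}-T}{T^{p^{n+1}}-T^{p^n}}. \]
So (2) says that $p^{n+1}-p^n\geq p^{n+1}-p$, which forces $n=1$.

(3)$\Rightarrow$(1). For $q=p$, this is Speyer's identity $S(p-1)=0$, which is also the case $n=1$ of Theorem~\ref{explicit}. For $q>p$, apply Lemma~\ref{projective} to the space $V$ of polynomials of degree at most $d$, with $\beta_0(a)=a^{q^n}$ and $\beta_s(a)=a^{q^{j_s}}$. The points of $\PP(V)$ are represented by the monic polynomials, and $\rho(a)=a^{-p^hk}$. Letting $d\to\infty$ gives $S(p^hk)=0$, and so $S(k)=0$.
\end{proof}

\section{A computation for $k=p^n-1$}

It remains to prove Theorem~\ref{explicit}. Let $q=p$ and $k=p^n-1$, and put $\theta_i=T^{p^{n+i}}$. Fix $d\geq1$, and evaluate all symmetric polynomials on the family of $a^{-k}$, for $a$ monic of degree at most $d$.

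Apply Moore's determinant formula~\cite[\S1.3]{Goss} to the $\FF_p$-linear map $a\mapsto a^{p^n}+Ua$ and the basis $1,T,\dots,T^d$. Dividing by the value at $U=0$, we get
\[ \prod_a\bigl(1+Ua^{-k}\bigr)=\frac{\det\bigl(\theta_i^{\,j}+U^{p^i}T^{jp^i}\bigr)_{0\le i,j\le d}}{\det\bigl(\theta_i^{\,j}\bigr)_{0\le i,j\le d}}. \]
Expand the numerator by linearity in its rows. We find that $\be_m=0$ for $1<m<p$, and that $\be_1$ and $\be_p$ are ratios of Vandermonde determinants:
\[ \be_1=\prod_{j=1}^d\frac{T-\theta_j}{\theta_0-\theta_j}, \qquad \be_p=\frac{T^p-\theta_0}{\theta_1-\theta_0}\prod_{j=2}^d\frac{T^p-\theta_j}{\theta_1-\theta_j}. \]
By Newton's identities, $\bg_p$ equals $(-1)^p\be_p$ plus terms involving $\be_2,\dots,\be_{p-1}$. So on our family $\bg_p=-\be_p$. Since $\theta_j^p=\theta_{j+1}$, the products cancel to give
\[ \frac{\bg_p}{\be_1^p}=\frac{\theta_0-T^p}{\theta_1-\theta_0}\cdot\frac{\theta_1-\theta_{d+1}}{T^p-\theta_{d+1}}. \]
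The last factor tends to $1$ as $d\to\infty$. By Proposition~\ref{formula},
\[ S(p^n-1)=\frac{T^{p^n}-T^p}{T^{p^{n+1}}-T^{p^n}}, \]
which is Theorem~\ref{explicit}. \qed

For $p=2$ and $n=2$ the right side is $1/(T^4+T^2)$, in agreement with the value of $S(3)$ computed in~\cite{Speyer}.

\end{document}
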